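\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}
\title{Randomized Time Division Attains Capacity Beyond Superposition Coding for the Poisson Broadcast Channel with a Common Message}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines exact portions of the capacity boundary of the continuous-time Poisson broadcast channel in the parameter range where superposition coding is not optimal. The sender has one common and two private messages, and the optimal scheme is randomized time division. When the two dark currents are close, this scheme maximizes the weighted sum rate for all but a vanishing fraction of the nontrivial weights, including weights for which the UV outer bound is loose. For any two distinct positive dark currents and an interval of gains, it gives the capacity region whenever the private rates are small enough. The capacity region for private messages alone remains open.
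\end{abstract}

\section{Introduction}
The Poisson channel models optical communication with direct detection. Wyner~\cite{Wyner} obtained its capacity by reduction to a binary memoryless channel. Lapidoth, Telatar, and Urbanke~\cite{LTU} determined when the Poisson broadcast channel (P-BC) is degraded. Kim, Nachman, and El Gamal~\cite{KNE} proved that superposition coding is optimal in the much larger range where one receiver is more capable or effectively less noisy, and noted that this extends to a common message. In the remaining range they found a numerical gap between Marton's inner bound~\cite{Marton} and the UV outer bound~\cite{NEG}. Shende and Wagner~\cite{SW} obtained the capacity region for degraded message sets, that is, when one private rate is zero.

The input of the P-BC is a waveform $X(t)\in[0,1]$, $0\le t\le T$. Given the input, the outputs $Y_1$ and $Y_2$ are Poisson processes with rates
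\[
\alpha(X(t)+s_1)\qquad\text{and}\qquad X(t)+s_2 .
\]
The second gain has been normalized to one, and we assume $0<s_1<s_2$. The messages $M_0,M_1,M_2$ are independent and uniform, with rates $R_0,R_1,R_2$ in nats per unit time. Receiver $k$ must recover $(M_0,M_k)$. Achievability and the capacity region $\Cr$ have their usual meaning~\cite{EK}.

We prove two exact capacity results in the range left open by~\cite{KNE}. In both, the optimal scheme is randomized time division (RTD). Theorem~\ref{thm:near} treats receivers with close dark currents. Theorem~\ref{thm:corner} treats arbitrary dark currents and small private rates, and it applies to the channel $(s_1,s_2,\alpha)=(0.1,1,0.34)$ used in~\cite{KNE} to illustrate the gap.

Marton's bound is not tight in general~\cite{HLL}, and the general characterization of Salek and Smith~\cite{SS} uses auxiliary alphabets of unbounded size. The closest earlier results, in which Marton's bound is tight although the UV bound is not, concern products~\cite{GGNY} and sums~\cite{GLN} of broadcast channels. The P-BC is not given in either form.

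The key step in our converse is to show that, in an optimal code, $X(t)$ is essentially determined by a noisy observation together with $(M_0,M_1)$ or together with $(M_0,M_2)$. We do this with an auxiliary receiver, an idea due to Gohari and Nair~\cite{GN}. Here the auxiliary receiver sees extra dark counts whose rate is built from the code's own posterior means. The choice of an observation level by averaging is in the spirit of the pinning argument of Montanari~\cite{Montanari}.

Section~\ref{sec:rtd} describes the RTD inner bound. Section~\ref{sec:main} states and proves the main results. Section~\ref{sec:gap} shows that they go beyond superposition coding and the UV bound. Section~\ref{sec:power} adds an average power constraint, and Section~\ref{sec:remarks} discusses what remains open.

\section{Randomized time division inner bound}\label{sec:rtd}
Let $\phi(y)=y\log y$. The information rates of a rapidly varying $\mathrm{Bern}(q)$ input are~\cite{Wyner}
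\[
I_k(q)=A_k\big(q\phi(1+s_k)+(1-q)\phi(s_k)-\phi(q+s_k)\big),\qquad (A_1,A_2)=(\alpha,1).
\]
Let $q_k$ be the maximizer of $I_k$, let $C_k=I_k(q_k)$, and put $D=I_1-I_2$. We keep the breakpoints of~\cite{KNE},
\[
\alpha_4=\frac{s_1}{s_2},\qquad \alpha_1=\frac{1+s_1}{1+s_2},
\qquad\text{and set}\qquad \omega=\frac{\alpha_1}{\alpha_4}-1 .
\]
Outside $[\alpha_4,\alpha_1]$ one receiver is less noisy and superposition coding is optimal~\cite{KNE}. We therefore assume $\alpha_4\le\alpha\le\alpha_1<1$ throughout. Since $-I_k''(q)=A_k/(q+s_k)$,
\begin{equation}\label{ratio}
I_1''/I_2''\ \text{ is strictly decreasing and lies in }\ [(1+\omega)^{-1},\,1+\omega].
\end{equation}

In RTD~\cite{HP}, both receivers decode a cloud center $(P,B)\in[0,1]\times\{1,2\}$. The input is $\mathrm{Bern}(P)$ and carries private information for receiver $B$. Define
\[
r_0=\min_{k=1,2}\big(I_k(\E P)-\E I_k(P)\big),\qquad r_k=\E\big[I_k(P)\mathbf 1\{B=k\}\big].
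\]
Let $\Rr$ be the set of nonnegative triples such that
\[
R_0\le r_0,\qquad R_0+R_k\le r_0+r_k\ \ (k=1,2),\qquad R_0+R_1+R_2\le r_0+r_1+r_2
\]
for some law of $(P,B)$. This region is compact and convex, since $r_0$ is concave and $r_1,r_2$ are linear in the law. It is achievable: apply Marton's scheme~\cite{Marton} to Wyner's binary approximation and let the slot length tend to zero. The relation between RTD and Marton's bound for binary inputs is studied in~\cite{GJNW,NKE}.

Common rate can be converted into either private rate. Hence $\Cr$ and $\Rr$ are determined by
\[
h_\Cr(\mu)=\max_{\Cr}\,(R_0+\mu_1R_1+\mu_2R_2),\qquad
h(\mu)=\max_{\Rr}\,(R_0+\mu_1R_1+\mu_2R_2),\qquad \mu\in[0,1]^2 .
\]
The excess weight of the common message is
\[
\kappa=1-\max\{\mu_1,\mu_2\}.
\]
The private-message region corresponds to $\kappa=0$.

For $\lambda\in[0,1]$, let $I_\lambda=\lambda I_1+(1-\lambda)I_2$ be the mixture of the two information rates (the subscript $\lambda$ always denotes this mixture), and let
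\begin{equation}\label{fk}
\begin{aligned}
f_1&=\mu_1I_1-I_\lambda=(\mu_1-\lambda)D-(1-\mu_1)I_2,\\
f_2&=\mu_2I_2-I_\lambda=-\lambda D-(1-\mu_2)I_2 .
\end{aligned}
\end{equation}
We write $\CC[\cdot]$ for the upper concave envelope. We have $h(\mu)=\max(r_0+\mu_1r_1+\mu_2r_2)$, so the minimax theorem gives
\[
h(\mu)=\min_\lambda\max_q\big(I_\lambda(q)+\CC[\max\{f_1,f_2\}](q)\big).
\]
Choosing a suitable supporting line of the envelope at the maximizing $q$, we obtain $\lambda$ and an affine function $\ell(q)=(1-q)\ell_0+q\ell_1$ such that
\begin{equation}\label{dual}
\ell\ge\max\{f_1,f_2\},\qquad h(\mu)=\max_q\big(I_\lambda(q)+\ell(q)\big).
\end{equation}
Since $f_k(0)=f_k(1)=0$, both $\ell_0$ and $\ell_1$ are nonnegative. By~\eqref{ratio},
\begin{equation}\label{curv}
-f_k''\le L:=\omega/s_2 .
\end{equation}
Thus $f_k(q)\le Lq(1-q)/2$, and we may lower $\ell_0,\ell_1$ to at most $L/2$ without affecting~\eqref{dual}.

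If $\kappa\ge\omega$, then~\eqref{ratio} gives $f_1,f_2\le0$, and the best RTD scheme sends only the common message. The nontrivial weights therefore have $0\le\kappa\le\omega$.

\section{Optimality of randomized time division}\label{sec:main}
Our results use the constants
\[
\theta=\frac{1+s_2}{s_2},\qquad \Lambda=\log\frac{2-\alpha}{2-2\alpha},\qquad
K=\frac{40\theta^3}{\Lambda}+\frac{8\theta}{\sqrt{\alpha\Lambda}},\qquad \kappa_0=2\theta\omega K .
\]

\begin{theorem}\label{thm:near}
If $\kappa\ge\kappa_0$, then $h_\Cr(\mu)=h(\mu)$. For every $\mu\in[0,1]^2$,
\[
0\le h_\Cr(\mu)-h(\mu)\le 2C_2(\kappa_0-\kappa)^+ .
\]
\end{theorem}

Fix $s_2$ and let $s_1\uparrow s_2$. Since $1-\alpha\le1-s_1/s_2=O(\omega)$,
\[
\frac{\kappa_0}{\omega}=O\Big(\frac1{\sqrt{\log(1/\omega)}}\Big)\longrightarrow0
\]
uniformly in $\alpha$. So RTD is exactly optimal on all but a vanishing fraction of the nontrivial range $0\le\kappa\le\omega$.

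\begin{theorem}\label{thm:corner}
Suppose $D(q_1)>0>D(q_2)$. Then there is $r>0$ such that
\[
\Cr\cap\{R_1+R_2\le r\}=\Rr\cap\{R_1+R_2\le r\}.
\]
\end{theorem}

Because $q_1<q_2$, the hypothesis defines a nonempty interval of gains for every $0<s_1<s_2$. For $(s_1,s_2)=(0.1,1)$, this interval contains $[0.336,0.344]$. Under the hypothesis, $D$ is first concave and then convex. It has a single zero $q_0$ in $(0,1)$, which lies in $(q_1,q_2)$, and it is positive on $(0,q_0)$ and negative on $(q_0,1)$.

\subsection{Notation and lemmas}
Take a sequence of codes with vanishing error probability. By Fano's inequality,
\begin{equation}\label{fano}
H(M_0,M_k|Y_k)=o(T),\qquad k=1,2 .
\end{equation}
This is the only property of the codes that we use. We may assume that the codewords are $\{0,1\}$-valued and constant on finitely many common slots. Indeed, each codeword can be approximated by such waveforms so that the integrals over all intervals converge. The counts on any finite partition then converge in law. Mutual information is the supremum over such partitions, so~\eqref{fano} is preserved.

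Let $Q$ be uniform on $[0,T]$ and independent of everything else, and write $X=X(Q)$. For an observation $N$ and $k=1,2$, define
\[
P_k(N)=\E[X|M_0,M_k,N,Q],\qquad J_k(N)=\frac1T I(M_1,M_2;N|M_0,M_k).
\]
Let $Z_\sigma$ be a Poisson process with rate $\sigma(X(t)+s_2)$, so that $Z_1$ has the law of $Y_2$. Put
\[
j_k(\sigma)=\E I_2(P_k(Z_\sigma)),\qquad
\nu_k=\int_0^1j_k(\sigma)\,d\sigma-\frac1{1-\alpha}\int_\alpha^1j_k(\sigma)\,d\sigma,\qquad \nu=\nu_1+\nu_2 .
\]
By thinning and Jensen's inequality, $j_k$ is nonincreasing. Hence $0\le\nu_k\le C_2$.

The first lemma is the known derivative formula for Poisson channels~\cite{GSV,WRC}.

\begin{lemma}\label{lem:der}
Let $\Xi$ take finitely many values and let $S$ be discrete. Given $(\Xi,S)$, let $N_t$ be a Poisson process whose rate $\rho_t$ is positive, bounded, constant on slots, and affine in a parameter $t$. Then
\[
\frac{d}{dt}\,\frac1T I(\Xi;N_t|S)=\E\Big[\dot\rho_t\log\frac{\rho_t}{\E[\rho_t|S,N_t,Q]}\Big],
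\]
where rates are evaluated at time $Q$. For several conditionally independent processes, the terms add, with all the processes in the conditioning.
\end{lemma}
\begin{proof}
Condition on $S$. Let $N_i$ be the count in slot $i$ and $m_i(\Xi)$ its mean. Then $p(N+e_i)/p(N)=\E[m_i|N]/(N_i+1)$, and
\[
\frac{d}{dt}H(N)=-\sum_i\E\Big[\dot m_i\log\frac{\E[m_i|N]}{N_i+1}\Big].
\]
The same formula holds for $H(N|\Xi)$ with $m_i$ in place of $\E[m_i|N]$. Subtract the two.
\end{proof}

In particular, $J_k(Z_\sigma)=\int_0^\sigma j_k$.

Because $X$ is binary, the errors $X-P_1$ and $X-P_2$ of any two conditional means have the same sign. We call $\E[(X-P_1)(X-P_2)]\ge0$ their \emph{overlap}. It vanishes exactly when, almost surely, at least one of the two estimates is correct. The next lemma shows that the dual bound~\eqref{dual} can be exceeded only through overlap.

\begin{lemma}\label{lem:split}
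Let $P_1,P_2$ be conditional means of a binary variable $X$ given any two observations. Then
\[
\E\big[\CC[f_1](P_2)+\CC[f_2](P_1)\big]\le\ell(\E X)+\Gamma\,\E[(X-P_1)(X-P_2)]
\]
with $\Gamma=2L$. Under the hypothesis of Theorem~\ref{thm:corner}, the inequality also holds with
\[
\Gamma=\frac{\sqrt{2L\max\{\ell_0,\ell_1\}}}{\min\{q_0,1-q_0\}} .
\]
\end{lemma}

The main lemma bounds the overlap of a decodable code.

\begin{lemma}\label{lem:overlap}
Let $\eta=H(M_2|M_0,Y_2)/T$. There is $\sigma\in[\alpha/2,\alpha]$ such that
\[
\E\big[(X-P_1(Z_\sigma))(X-P_2(Z_\sigma))\big]\le(1+s_2)K\nu+c\,\eta,
\]
where $c$ depends only on $\alpha$ and $s_2$.
\end{lemma}

Lemmas~\ref{lem:split} and~\ref{lem:overlap} are proved in Appendices~\ref{app:split} and~\ref{app:overlap}.

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:near}]
Fix $(\lambda,\ell)$ as in~\eqref{dual}, and let $q=\E X$. Comparison with a Poisson process of constant rate gives $I(M_0,M_1,M_2;Y_k)\le TI_k(q)$. By~\eqref{fano} and the independence of the messages,
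\[
R_0+R_k+J_k(Y_k)\le I_k(q)+o(1),\qquad R_1=J_2(Y_1)+o(1),\qquad R_2=J_1(Y_2)+o(1).
\]
Write the weighted sum $W=R_0+\mu_1R_1+\mu_2R_2$ as
\[
\lambda(R_0+R_1)+(1-\lambda)(R_0+R_2)+(\mu_1-\lambda)R_1+(\mu_2-1+\lambda)R_2 .
\]
It follows that
\begin{equation}\label{start}
\begin{aligned}
W\le I_\lambda(q)&+(\mu_1-\lambda)\big(J_2(Y_1)-J_2(Y_2)\big)-(1-\mu_1)J_2(Y_2)\\
&-\lambda\big(J_1(Y_1)-J_1(Y_2)\big)-(1-\mu_2)J_1(Y_2)+o(1).
\end{aligned}
\end{equation}

We now interpolate between the receivers, which plays the role of the Csisz\'ar sum identity (compare~\cite{SW}). Let $F_\tau$ be a pair of conditionally independent Poisson processes with rates $\tau\alpha(X(t)+s_1)$ and $(1-\tau)(X(t)+s_2)$. Lemma~\ref{lem:der} gives
\[
J_k(Y_1)-J_k(Y_2)=\int_0^1\E D(P_k(F_\tau))\,d\tau .
\]
Substituting in~\eqref{start} and using~\eqref{fk},
\begin{equation}\label{chord}
W\le I_\lambda(q)+\int_0^1\E\big[f_1(P_2(F_\tau))+f_2(P_1(F_\tau))\big]d\tau-(1-\mu_1)\nu_2'-(1-\mu_2)\nu_1'+o(1),
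\end{equation}
where $\nu_k'=J_k(Y_2)-\int_0^1\E I_2(P_k(F_\tau))\,d\tau$.

Merging the two processes in $F_\tau$ and adding dark counts of rate $\tau\alpha(s_2-s_1)$ produces $Z_{1-\tau(1-\alpha)}$. This degradation has two consequences, both by Jensen's inequality. First, $\E I_2(P_k(F_\tau))\le j_k(1-\tau(1-\alpha))$, so $\nu_k'\ge\nu_k$. Second, for every $\sigma\le\alpha$, the integrand in~\eqref{chord} is at most
\[
\E\big[\CC[f_1](P_2(Z_\sigma))+\CC[f_2](P_1(Z_\sigma))\big].
\]
Take $\sigma$ from Lemma~\ref{lem:overlap} and apply Lemma~\ref{lem:split}. Since $\eta=o(1)$,
\[
W\le I_\lambda(q)+\ell(q)+\big((1+s_2)K\Gamma-\kappa\big)\nu+o(1).
\]
By~\eqref{dual} and $0\le\nu\le2C_2$, we conclude that
\begin{equation}\label{master}
h_\Cr(\mu)\le h(\mu)+2C_2\big((1+s_2)K\Gamma-\kappa\big)^+ .
\end{equation}
With $\Gamma=2L=2\omega/s_2$, we have $(1+s_2)K\Gamma=\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
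Let $C_0=I_1(q_0)=I_2(q_0)$, which is the largest common rate in $\Rr$. We first find $r\in(0,C_0)$ such that
\begin{equation}\label{claim}
h(\mu)\le C_0+r\quad\Longrightarrow\quad \kappa>0\ \text{ and }\ h_\Cr(\mu)=h(\mu).
\end{equation}
Consider any sequence of weights with $h(\mu)\to C_0$, and corresponding pairs $(\lambda,\ell)$. Let $q(\lambda)\in[q_1,q_2]$ maximize $I_\lambda$. Then
\[
h(\mu)\ge I_\lambda(q(\lambda))+\ell(q(\lambda)),\qquad I_\lambda(q(\lambda))\ge I_\lambda(q_0)=C_0 .
\]
The second inequality is an equality only if $I_\lambda'(q_0)=0$. Since $I_1'(q_0)<0<I_2'(q_0)$, this happens for a unique $\lambda^*\in(0,1)$. Hence $\lambda\to\lambda^*$ and $\ell(q(\lambda))\to0$. The latter forces $\ell_0,\ell_1\to0$, so the second value of $\Gamma$ in Lemma~\ref{lem:split} tends to zero.

On the other hand, $f_1(q_1)\le\ell(q_1)\to0$ gives
\[
\limsup\mu_1\le\lambda^*+(1-\lambda^*)\frac{I_2(q_1)}{I_1(q_1)}<1 .
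\]
In the same way, $f_2(q_2)\le\ell(q_2)$ gives $\limsup\mu_2<1$. Thus $\kappa$ stays bounded away from zero, and the last term of~\eqref{master} eventually vanishes. This proves~\eqref{claim} for some $r$.

Now let $(R_0,R_1,R_2)\in\Cr$ with $R_1,R_2>0$ and $R_1+R_2\le r$. Let $g(R_1,R_2)$ be the largest common rate in $\Rr$ at these private rates. The function $g$ is concave and nonincreasing. By rate transfer, it is positive near $(R_1,R_2)$ and decreases there with slope at most one in each argument. It therefore has a supergradient $-\mu$ with $\mu\in[0,1]^2$, and
\[
h(\mu)=g(R_1,R_2)+\mu_1R_1+\mu_2R_2\le C_0+r .
\]
By~\eqref{claim}, $R_0\le g(R_1,R_2)$, so the triple lies in $\Rr$. Triples with a zero private rate follow because $\Cr$ is convex and $\Rr$ is closed.
\end{proof}

\section{Gap to superposition coding and the UV bound}\label{sec:gap}
We now show that the boundary points found above are outside the reach of the methods in~\cite{KNE}. Superposition coding in which $Y_1$ decodes both layers achieves
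\begin{equation}\label{sc}
\begin{aligned}
R_0+R_2&\le I_2(\E P)-\E I_2(P),\\
R_0+R_1+R_2&\le I_2(\E P)-\E I_2(P)+\E I_1(P),\\
R_0+R_1+R_2&\le I_1(\E P).
\end{aligned}
\end{equation}
The other decoding order is obtained by exchanging the indices.

\begin{proposition}\label{prop:sc}
Suppose $\kappa>0$ and $h(\mu)$ is attained at a triple with $R_1,R_2>0$. Then superposition coding, in either order and with time sharing, has weighted sum rate strictly below $h(\mu)$.
\end{proposition}
\begin{proof}
Since $\kappa>0$, the optimal triple has $R_0=r_0$, so its law has $r_1,r_2>0$. By~\eqref{dual}, this law satisfies $f_B(P)=\ell(P)$ almost surely, and its mean is the unique maximizer $q^*$ of $I_\lambda+\ell$. Hence $f_1$ touches $\ell$ at some $p_1\in(0,1)$, and $f_2$ touches $\ell$ at some $p_2\in(0,1)$. In particular $\mu_1>\lambda$ and $\mu_2>1-\lambda$, since otherwise $f_1$ or $f_2$ would be negative on $(0,1)$.

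We have $f_1''(p_1)\le0$, so~\eqref{ratio} makes $f_1$ strictly concave on $[0,p_1]$. Thus $\ell_0>0$. Similarly $\ell_1>0$. Every contact point of $f_k$ is therefore interior and lies in the interval where $f_k$ is concave, so $p_k$ is its only contact point. Also $f_k(p_k)>0$ implies $D(p_1)>0>D(p_2)$. Hence $p_1\ne p_2$, and $q^*$ lies strictly between them.

Adding the inequalities in~\eqref{sc} with weights $1-\mu_1$, $\mu_1-\lambda$, $\lambda$ bounds the weighted sum rate by $I_\lambda(\E P)+\E f_1(P)$. This could equal $h(\mu)$ only if $P\equiv p_1$ and $\E P=q^*$, which is impossible. The other order is symmetric, and time sharing does not increase a weighted maximum.
\end{proof}

By~\eqref{claim}, the proposition applies to every boundary point $(g(R_1,R_2),R_1,R_2)$ in Theorem~\ref{thm:corner} with $R_1,R_2>0$. For Theorem~\ref{thm:near}, both of the earlier bounds fail.

\begin{proposition}\label{prop:uv}
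Fix $s_2$, let $s_1\uparrow s_2$, and choose $\alpha$ so that $D(q_2)=0$. There is $c_0>0$ with the following property. For all small $\omega$ and all $\mu_1=\mu_2=1-\kappa$ with $\kappa_0\le\kappa\le c_0\omega$, the weighted sum capacity is strictly above that of superposition coding and strictly below the UV bound.
\end{proposition}

The interval $[\kappa_0,c_0\omega]$ is nonempty for small $\omega$, because $\kappa_0=o(\omega)$. The proof is in Appendix~\ref{app:uv}.

\section{Average power constraint}\label{sec:power}
Suppose that the codewords must also satisfy $\frac1T\int_0^TX(t)\,dt\le\bar q$. Define $\Rr$ with the additional condition $\E P\le\bar q$. Then~\eqref{dual} holds with the maximum taken over $q\le\bar q$. The binary approximation can be made without increasing the power of any codeword, so $q=\E X\le\bar q$ in the converse. No other step changes. Hence Theorem~\ref{thm:near} holds for every $\bar q\in(0,1]$, with the same $\kappa_0$ and with $C_2$ still denoting the unconstrained capacity.

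\section{Final remarks}\label{sec:remarks}
We have shown that RTD gives exact capacity boundary points of the P-BC where superposition coding does not. The natural conjecture is that $\Cr=\Rr$ for all parameters, and we have not proved it.

In particular, our exact results require $\kappa>0$. The quantity $\nu$ measures how much the estimates of $X$ improve as the observation grows. Overlap can raise the weighted sum rate by at most $\kappa_0\nu$, while the excess weight of the common message lowers it by at least $\kappa\nu$. For private messages alone the second effect is absent, and Theorem~\ref{thm:near} gives only the additive bound $2C_2\kappa_0$.

The constants are crude. The condition $\kappa_0<\omega$ requires extremely close dark currents, so Theorem~\ref{thm:near} should be read as a qualitative statement about an open set of channels. We have also excluded zero dark current.

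\appendices
\section{Proof of Lemma~\ref{lem:split}}\label{app:split}
Suppose that the constants $c_{k,x}\ge0$ satisfy
\begin{equation}\label{cone}
\ell(y)-f_k(y)\ge\ell_x\big(1-c_{k,x}|y-x|\big),\qquad y\in[0,1],\ x\in\{0,1\},\ k=1,2 .
\end{equation}
The right side is affine in $y$, so~\eqref{cone} also holds with $\CC[f_k]$ in place of $f_k$. Since $\CC[f_k]\le\ell$, we may then replace the right side by its positive part. Averaging over $x\sim\mathrm{Bern}(y)$ gives
\[
\CC[f_k](y)\le\E_{x\sim\mathrm{Bern}(y)}\big[\ell_x\min\{1,c_{k,x}|y-x|\}\big].
\]
Apply this with $y=P_2$ for $k=1$ and with $y=P_1$ for $k=2$. Since $a+b\le1+ab$ for $a,b\in[0,1]$, the lemma follows with
\[
\Gamma=\max_x\,\ell_xc_{1,x}c_{2,x}.
\]

It remains to choose the constants. If $\ell_x=0$, take $c_{k,x}=0$. Otherwise $c_{k,x}=\sqrt{2L/\ell_x}$ is admissible. To see this for $x=0$, let $p=\ell-f_k\ge0$ and $y_0=\sqrt{2\ell_0/L}\le1$. By~\eqref{curv}, $p(y)-Ly^2/2$ is concave. It equals $\ell_0$ at $0$ and is at least $-\ell_0$ at $y_0$. Hence
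\[
p(y)\ge\ell_0(1-2y/y_0)\qquad\text{for }0\le y\le y_0 .
\]
For $y>y_0$ the right side is negative. The case $x=1$ is symmetric. This gives $\Gamma=2L$.

Under the hypothesis of Theorem~\ref{thm:corner}, we have $f_1\le(1-\lambda)D\le0$ on $[q_0,1]$. On that interval $\ell(y)-f_1(y)\ge y\ell_1$, so $c_{1,1}=1/(1-q_0)$ is admissible. Similarly, $f_2\le-\lambda D\le0$ on $[0,q_0]$, so $c_{2,0}=1/q_0$ is admissible. Keeping the other two constants gives the second value of $\Gamma$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}
Write $s=s_2$ and $j=j_1+j_2$.

\emph{1. Choice of $\sigma$.} Let $\bar j(\delta)=\delta^{-1}\int_{1-\delta}^1j$. Then
\[
\nu=\bar j(1)-\bar j(1-\alpha),\qquad \delta\,\bar j'(\delta)=j(1-\delta)-\bar j(\delta)\ge0 .
\]
The integral of $d\delta/\delta$ over $[1-\alpha,1-\alpha/2]$ is $\Lambda$. So there is $\delta$ in this interval such that $\sigma=1-\delta$ satisfies
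\begin{equation}\label{scale}
j(\sigma)-\bar j(\delta)\le\nu/\Lambda .
\end{equation}

Let $j_0(\sigma)=\E I_2(\E[X|M_0,Z_\sigma,Q])$, which is also nonincreasing, and put $d=j_0(\sigma)-j(\sigma)$. The independence of the messages gives
\[
\sigma j_0(\sigma)\le\int_0^\sigma j_0=\frac1TI(M_1,M_2;Z_\sigma|M_0)\le J_1(Z_\sigma)+J_2(Z_\sigma)=\int_0^\sigma j .
\]
Since $j\ge\bar j(1-\alpha)$ on $[0,\alpha]$, we obtain
\begin{equation}\label{dbound}
d\le\frac1\sigma\int_0^\sigma\big(j-j(\sigma)\big)\le\frac1\sigma\int_0^\alpha\big(j-\bar j(1-\alpha)\big)=\frac\nu\sigma\le\frac{2\nu}\alpha .
\end{equation}

\emph{2. The auxiliary rate.} Let $S=(M_0,Z_\sigma)$ and define
\[
G=X+s,\qquad G_0=\E[G|S,Q],\qquad G_k=\E[G|M_k,S,Q],\qquad a_k=G-G_k\quad(k=1,2).
\]
The variables $G,G_0,G_1,G_2$ lie in $[s,\theta s]$. Also $a_k=X-P_k(Z_\sigma)$, so $a_1a_2\ge0$. Set
\[
\hat G=\frac{G_1G_2}{G}=G-a_1-a_2+\frac{a_1a_2}{G},\qquad
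\Omega=\E\frac{a_1a_2}{G},\qquad \zeta=\E(\hat G-G_0)^2 .
\]
Then $\hat G\le\theta^2s$ and
\begin{equation}\label{mass}
\E\hat G=\E G+\Omega .
\end{equation}
The overlap is at most $(1+s)\Omega$, so it suffices to bound $\Omega$.

We first bound $\zeta$. Since $j_k(\sigma)=\E[G\log(G/G_k)]$ for $k=0,1,2$,
\[
d=\E\Big[G\log\frac{\hat G}{G_0}\Big]
=\E\Big[\Big(\hat G+a_1+a_2-\frac{a_1a_2}G\Big)\log\frac{\hat G}{G_0}\Big].
\]
Consider the four terms in turn. The inequality $y\log(y/z)-y+z\ge(y-z)^2/(2\max\{y,z\})$ and~\eqref{mass} show that the first is at least $\zeta/(2\theta^2s)+\Omega$. For the second, $\E[a_1\log(G_1/G_0)]=0$, so it equals
\[
\E\Big[a_1\log\frac{G_2}G\Big]\ge-\frac{\E[a_1a_2]}s\ge-\theta\Omega .
\]
The third has the same bound. The fourth is at least $-2\Omega\log\theta$. Thus $d\ge\zeta/(2\theta^2s)-4\theta\Omega$, and~\eqref{dbound} gives
\begin{equation}\label{zeta}
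\frac\zeta s\le\frac{4\theta^2\nu}\alpha+8\theta^3\Omega .
\end{equation}

\emph{3. The auxiliary receiver.} For $t\ge0$, let $N_t$ be, given the messages and $S$, a Poisson process with rate $\delta\rho$, where
\[
\rho=G+t\hat G .
\]
The pair $(Z_\sigma,N_0)$ is equivalent to $Y_2$ as an observation of the messages. Let $\rho_k=\E[\rho|M_k,S,Q]$ and $\tilde\rho=\E[\rho|S,N_t,Q]$. The chain rule gives
\begin{equation}\label{chain}
I(M_1;M_2|S,N_t)=I(M_1;M_2|S)+\sum_{k=1}^2I(M_1,M_2;N_t|M_k,S)-I(M_1,M_2;N_t|S).
\end{equation}
Comparison with a Poisson process of rate $\delta\rho_k$ bounds the $k$th summand by $T\delta\,\E[\rho\log(\rho/\rho_k)]$. Since the left side of~\eqref{chain} is nonnegative,
\[
\Psi(t):=\frac1TI(M_1;M_2|S)+\delta\sum_{k=1}^2\E\Big[\rho\log\frac\rho{\rho_k}\Big]-\frac1TI(M_1,M_2;N_t|S)\ \ge\ 0 .
\]
At $t=0$, the $k$th summand in~\eqref{chain} is exactly $T\int_\sigma^1j_k$. So by~\eqref{scale},
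\begin{equation}\label{psi0}
\Psi(0)=\frac1TI(M_1;M_2|M_0,Y_2)+\delta\big(j(\sigma)-\bar j(\delta)\big)\le\eta+\frac{\delta\nu}\Lambda .
\end{equation}

\emph{4. The derivative of $\Psi$.} By Lemma~\ref{lem:der},
\[
\frac{\Psi'(t)}\delta=\E\Big[\hat G\log\frac{\rho\tilde\rho}{\rho_1\rho_2}\Big].
\]
Put $\rho_k^\circ=G_k+t\hat G$ and factor
\[
\frac{\rho\tilde\rho}{\rho_1\rho_2}
=\frac{\tilde\rho}{(1+t)\hat G}\cdot\frac{(1+t)\hat G\rho}{\rho_1^\circ\rho_2^\circ}\cdot\frac{\rho_1^\circ}{\rho_1}\cdot\frac{\rho_2^\circ}{\rho_2}.
\]
We apply $\log y\le y-1$ to each factor.
\begin{enumerate}
\item[(a)] Since $\E\tilde\rho=\E\rho$, the first factor contributes at most
\[
\frac{\E\rho}{1+t}-\E\hat G=-\frac\Omega{1+t},
\]
by~\eqref{mass}. No other property of the posterior mean $\tilde\rho$ is needed.
\item[(b)] Expanding gives $(1+t)\hat G\rho-\rho_1^\circ\rho_2^\circ=t\hat G\,a_1a_2/G$, and $\rho_1^\circ\rho_2^\circ\ge G\hat G$. The second factor therefore contributes at most $t\,\E[\hat G\,a_1a_2/G^2]\le t\theta^2\Omega$.
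\item[(c)] Let $\hat G_k=\E[\hat G|M_k,S,Q]$, so that $\rho_k^\circ-\rho_k=t(\hat G-\hat G_k)$. Each of the last two factors contributes at most
\[
t\,\E\frac{\hat G(\hat G-\hat G_k)}{\rho_k}=t\,\E\frac{(\hat G-\hat G_k)^2}{\rho_k}\le\frac{t\zeta}s .
\]
\end{enumerate}

\emph{5. Conclusion.} Integrate these bounds from $0$ to $t$. Using $\Psi(t)\ge0$, \eqref{zeta}, and~\eqref{psi0},
\[
\Omega\log(1+t)\le\frac\eta\delta+\frac\nu\Lambda+t^2\Big(\frac{4\theta^2\nu}\alpha+\frac{17}2\theta^3\Omega\Big).
\]
For $0<t\le1/(20\theta^3)$, we have $\log(1+t)-\frac{17}2\theta^3t^2\ge t/2$. Hence
\[
\Omega\le\frac{2\eta}{t(1-\alpha)}+\nu\Big(\frac2{t\Lambda}+\frac{8\theta^2t}\alpha\Big).
\]
With $t=\min\{1/(20\theta^3),\ \sqrt{\alpha/\Lambda}/(2\theta)\}$, the coefficient of $\nu$ is at most $K$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:uv}}\label{app:uv}
Differentiating in $s_1$ shows that $D/\omega$ converges, together with its derivatives, to a function $e$ that vanishes at $0$, $q_2$, and $1$. Its second derivative is a positive multiple of $(b(q+s_2)-1)/(q+s_2)^2$ for some constant $b$. So $e>0$ on $(0,q_2)$ and $e<0$ on $(q_2,1)$. Also $C_1=C_2+O(\omega^2)$. By~\eqref{sc}, the weighted sum rate of superposition coding is at most $C_2+o(\omega)$.

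The RTD sum rate for a given law is
\[
\min\big\{I_1(\E P)-\E[D(P)\mathbf 1\{B=2\}],\ I_2(\E P)+\E[D(P)\mathbf 1\{B=1\}]\big\}.
\]
The mean of an optimal law must tend to $q_2$. By weak compactness, $h(1,1)=C_2+\omega(\beta+o(1))$, where
\[
\beta=\max_{\E P=q_2}\min\big\{-\E[e(P)\mathbf 1\{B=2\}],\ \E[e(P)\mathbf 1\{B=1\}]\big\}>0 .
\]

At $R_0=0$, the UV bound~\cite{NEG} has sum rate
\[
\max\min\big\{I(V;Y_1)+I(X;Y_2|V),\ I(U;Y_2)+I(X;Y_1|U),\ I(V;Y_1)+I(U;Y_2)\big\},
\]
with informations measured per unit time. The first two terms equal $I_1(\E X)-\E D(\E[X|V])$ and $I_2(\E X)+\E D(\E[X|U])$.

Take a law attaining $\beta$. Let $V$ and $U$ both reveal $(P,B)$. Let $V$ also reveal $X$ when $B=1$, and let $U$ also reveal $X$ when $B=2$. The first two terms are then at least $C_2+\omega(\beta+o(1))$. The third tends to $2C_2-\E I_2(P)>C_2$.

Now modify both variables with a small fixed probability. When $B=1$ and $P<q_2$, let $V$ only split $P$ into the posteriors $0$ and $(1+q_2)/2$. When $B=2$ and $P>q_2$, let $U$ only split $P$ into $q_2/2$ and $1$. This raises each of the first two terms by a positive multiple of $\omega$, while the third stays bounded away from $C_2$. The UV sum rate is thus at least $C_2+\omega(\beta+\beta'+o(1))$ for some $\beta'>0$.

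For $\kappa\ge\kappa_0$, Theorem~\ref{thm:near} gives
\[
(1-\kappa)h(1,1)\le h_\Cr(\mu)=h(\mu)\le h(1,1).
\]
The weighted UV bound is at least $1-\kappa$ times the UV sum rate. The proposition follows with $c_0=\min\{\beta,\beta'\}/(2C_2)$. \hfill$\square$

\end{document}
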